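\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\begin{document}

\title{Surface Layer and Ground-State Energy of a Condensate with Higher-order Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a harmonically trapped Bose-Einstein condensate with a repulsive effective-range term in the Gross-Pitaevskii equation, keeping the kinetic energy. The surface layer missed by the Thomas-Fermi approximation is found in closed form. We prove an expansion of the ground-state energy with four corrections to the Thomas-Fermi value, and obtain the leading corrections to the density and the chemical potential. The results hold in every harmonic trap for non-negative scattering length, and in an isotropic trap for either sign. For non-negative scattering length we also prove two-sided bounds on the energy that are valid for all particle numbers. Explicit formulas are given at a zero crossing of the scattering length.
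\end{abstract}
\maketitle

\section{INTRODUCTION}
Large Bose-Einstein condensates are commonly described by the Gross-Pitaevskii (GP) equation in the Thomas-Fermi (TF) approximation \cite{baym96}. The kinetic energy, which this approximation omits, controls a thin layer at the edge of the cloud. For a contact interaction the layer obeys the second Painlev\'e equation and adds a logarithmic term to the energy \cite{dalfovo96,lundh97,fetter98}. This picture has been made rigorous for general traps in two dimensions \cite{karali15}.

The effective range of the interaction adds a density-gradient term to the GP energy \cite{fu03,collin07}. Th{\o}gersen, Zinner, and Jensen \cite{tzj09} solved the corresponding TF equation in an isotropic trap. They found one branch of solutions for each sign of the scattering length, observed that the approximation still fails at the surface, and left the treatment of that region open. Ruan, Cai, and Bao \cite{ruan16} extended the radial solutions to lower dimensions and to box traps. The same authors proved that ground states exist and converge to solutions of the TF free-boundary problem \cite{bao19}. Numerical methods have since been developed \cite{baoruan19,lin26}. To our knowledge, no rate of convergence, surface profile, or expansion of the energy beyond the TF limit has been established, even for an isotropic trap.

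Here we determine all three, without assuming spherical symmetry. In terms of a small parameter $h$, the scaled energy per particle is
\[
e_0+Kh^2-\tfrac23Sh^3+Gh^4\ln(1/h)+c_4h^4+o(h^4),
\]
where $e_0$ is the TF value, $K$ gives the kinetic energy of the TF state, and $S$ and $G$ are integrals over its surface. Section~\ref{sec:gp} fixes the model and the scaling, and Sec.~\ref{sec:tf} describes the TF state in a general trap. In Sec.~\ref{sec:bounds} we derive an exact energy identity and bounds for any particle number. The surface layer is constructed in Sec.~\ref{sec:layer} and the expansion is obtained in Sec.~\ref{sec:energy}. Section~\ref{sec:ex} treats two examples and Sec.~\ref{sec:conc} concludes. Supporting proofs are in the Appendices.

\section{MODIFIED GP EQUATION}\label{sec:gp}
In trap units the modified GP equation of Ref.~\cite{collin07} follows from the energy
\begin{equation}\label{Ephys}
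E=\int\Big[\tfrac12|\nabla\Psi|^2+V|\Psi|^2+2\pi a|\Psi|^4+\tfrac{\gamma}{2}\big|\nabla|\Psi|^2\big|^2\Big],
\end{equation}
with $\int|\Psi|^2=N$ and $V=\frac12\sum_{i=1}^3\omega_i^2r_i^2$, $\omega_i>0$. Here $\gamma=-4\pi ag_2$ and $g_2=a^2/3-ar_e/2$, where $a$ is the scattering length and $r_e$ the effective range. For $\gamma<0$ there is no ground state. For $\gamma>0$ a ground state exists for every $a$ and can be taken non-negative \cite{bao19}. We assume $\gamma>0$, which includes both branches of Ref.~\cite{tzj09}.

We define
\begin{equation}
\ell=(\gamma N)^{1/7},\qquad h=\frac{1}{2\ell^2},\qquad \beta=\frac{4\pi aN}{\ell^5},
\end{equation}
and put $|\Psi(\mathbf r)|^2=N\ell^{-3}\rho(\bx)$ with $\bx=\mathbf r/\ell$. Then $E=N\ell^2\cE_h[\rho]$, where $\int\rho=1$, $\psi=\sqrt\rho$, and
\begin{equation}\label{Eh}
\cE_h[\rho]=\int\Big[2h^2|\nabla\psi|^2+\tfrac12|\nabla\rho|^2+V\rho+\tfrac{\beta}{2}\rho^2\Big].
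\end{equation}
The TF limit is $h\to0$ at fixed $\beta$. Since $|\beta|^{7/2}=4\pi N|a|/|g_2|^{5/2}$, fixing $\beta$ selects a point on the solution curve of Ref.~\cite{tzj09}.

Let $\rho_h=\psi_h^2$ be any minimizer and $e_h$ the minimum. The scaled chemical potential is
\begin{equation}\label{muh}
\mu_h=e_h+\tfrac12\int\big(|\nabla\rho_h|^2+\beta\rho_h^2\big).
\end{equation}
The subscript $0$ denotes the TF problem, $h=0$. We write $\|\cdot\|$ for the $L^2$ norm, and $c,C$ for positive constants that may depend on $\beta$ and the trap but not on $h$.

\section{THOMAS-FERMI STATE IN A GENERAL TRAP}\label{sec:tf}
Minimizing $\cE_0$ under the constraint $\rho\ge0$ is an obstacle problem \cite{bao19,friedman}. A minimizer is $C^1$, belongs to $W^{2,q}_{\rm loc}$ for all finite $q$, and satisfies
\begin{equation}\label{obstacle}
\nabla^2\rho_0\le f\equiv V-\mu_0+\beta\rho_0
\end{equation}
almost everywhere, with equality in the cloud $\Omega=\{\rho_0>0\}$.

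We call the TF state \emph{stable} if the minimizer is unique and
\begin{equation}\label{stable}
\int_\Omega\big(|\nabla\eta|^2+\beta\eta^2\big)>0
\end{equation}
for all non-zero $\eta\in H^1_0(\Omega)$ with $\int\eta=0$. Appendix~\ref{app:tf} proves stability in two cases:
\begin{itemize}
\item[(i)] in any trap, for all $\beta>-\beta_0$, where $\beta_0>0$ depends on the trap;
\item[(ii)] in an isotropic trap, for all real $\beta$.
\end{itemize}
Stability is assumed from now on. The same Appendix shows that $\rho_0$ is then even in each $x_i$ and non-increasing in $|x_i|$, that $\Omega$ is bounded with a smooth boundary, and that $V>\mu_0$ on the complement $\Omega^c$, including the boundary.

Let $\bn$ be the outward normal, $d$ the distance to $\partial\Omega$, and $p=\sqrt{2(V-\mu_0)}$ on $\Omega^c$. On the boundary $\rho_0$ and $\nabla\rho_0$ vanish, and Eq.~\eqref{obstacle} gives $\partial_n^2\rho_0=p^2/2>0$. Thus $\rho_0/d^2$ is smooth and positive near the boundary, $\psi_0$ is smooth on $\overline\Omega$, and
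\begin{equation}\label{slope}
2\nabla\psi_0=-p\,\bn\quad\text{on }\partial\Omega .
\end{equation}
The kinetic-energy density therefore has a finite, non-zero limit at the surface.

With $\kappa=-2\nabla^2\psi_0$, the TF equation in $\Omega$ reads
\begin{equation}\label{tfpsi}
2|\nabla\psi_0|^2-\kappa\psi_0=f .
\end{equation}
Where $g=|\nabla\psi_0|\ne0$, we extend the normal by $\bn=-\nabla\psi_0/g$ and let $H=\nabla\cdot\bn$ be the sum of the principal curvatures of the level surface. Differentiating Eq.~\eqref{tfpsi} along $\bn$ and using $\nabla^2\psi_0=\partial_n^2\psi_0-Hg$, we get
\begin{equation}\label{kappa}
3\kappa g=4Hg^2+\partial_nf+\psi_0\,\partial_n\kappa .
\end{equation}
Three integrals will enter the energy:
\begin{align}
K&=\int_\Omega\kappa\psi_0=2\int_\Omega|\nabla\psi_0|^2,\label{K}\\
S&=\int_\Omega\kappa=\oint p,\label{S}\\
G&=\oint\frac{\kappa}{g}=\frac43\oint\Big(H+\frac{\partial_np}{p}\Big).\label{G}
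\end{align}
Here $\oint$ is the surface integral over $\partial\Omega$. The second forms follow from Gauss' theorem and Eqs.~\eqref{slope} and \eqref{kappa}.

For $\beta\ge0$, Appendix~\ref{app:convex} proves two further facts: $\Omega$ is convex, and $\kappa\ge0$ throughout $\Omega$.

\section{BOUNDS FOR ANY PARTICLE NUMBER}\label{sec:bounds}
The two gradient terms in Eq.~\eqref{Eh} add up to $2\nu^2|\nabla\psi|^2$, with $\nu=\sqrt{\rho+h^2}$. We complete the square, as is done for domain walls \cite{bogomolny,modica}. For any vector field $\bY$,
\begin{equation}\label{square}
2\nu^2|\nabla\psi|^2=\tfrac12|2\nu\nabla\psi-\psi\bY|^2+\bY\cdot\nabla F-\tfrac12\rho|\bY|^2,
\end{equation}
where $F=\frac23(\nu^3-h^3)$. Let $\bY$ be bounded and Lipschitz, and equal to $2\nabla\psi_0$ in $\Omega$. We insert Eq.~\eqref{square} in $\cG_h[\rho]\equiv\cE_h[\rho]-\mu_0\int\rho$ and integrate $\bY\cdot\nabla F$ by parts. This is allowed because $F\in W^{1,1}$ when the energy is finite. By Eq.~\eqref{tfpsi}, the integrand in $\Omega$, apart from the square, becomes
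\[
\kappa(F-\psi_0\rho)+\tfrac\beta2(\rho-\rho_0)^2-\tfrac\beta2\rho_0^2 .
\]
Moreover,
\[
F-\psi_0\rho=\tfrac13(\nu-\psi_0)^2(2\nu+\psi_0)-\tfrac13\psi_0^3+h^2\psi_0-\tfrac23h^3 .
\]
Taking $h=0$ and $\rho=\rho_0$ shows that
\begin{equation}\label{e0}
e_0-\mu_0=-\int_\Omega\big(\tfrac13\kappa\psi_0^3+\tfrac\beta2\rho_0^2\big).
\end{equation}
We thus have, for every $\rho\ge0$ of finite energy, the exact identity
\begin{equation}\label{identity}
\begin{split}
\cG_h[\rho]={}&e_0-\mu_0+Kh^2-\tfrac23Sh^3\\
&+\tfrac12\|2\nu\nabla\psi-\psi\bY\|^2+\tfrac\beta2\|\rho-\rho_0\|^2\\
&+\tfrac13\int_\Omega\kappa(\nu-\psi_0)^2(2\nu+\psi_0)\\
&+\int_{\Omega^c}\Big[\tfrac12(p^2-|\bY|^2)\rho-F\,\nabla\cdot\bY\Big].
\end{split}
\end{equation}

Now let $\beta\ge0$. For $\bx$ outside the convex set $\Omega$, let $\by$ be the nearest boundary point and choose $\bY(\bx)=-p(\by)\bn(\by)$. This field is bounded and Lipschitz, and $\nabla\cdot\bY=-p(\by)\nabla^2d\le0$. Monotonicity of $\rho_0$ gives $n_iy_i\ge0$, so $V(\bx)\ge V(\by)$ and $|\bY|\le p$. Since $\kappa\ge0$, the last three lines of Eq.~\eqref{identity} are non-negative. An upper bound comes from the trial density $\rho_0$. Hence, \emph{for all $h>0$, all $\beta\ge0$, and all trap frequencies},
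\begin{equation}\label{bounds}
e_0+Kh^2-\tfrac23Sh^3\;\le\;e_h\;\le\;e_0+Kh^2 .
\end{equation}

These bounds also control the state itself. Put $K_h=2\|\nabla\psi_h\|^2$ and $\Delta=\cE_0[\rho_h]-e_0\ge0$. The upper bound gives $\Delta\le h^2(K-K_h)$. Applying the lower bound to $\cE_{h'}[\rho_h]$ with $h'=(K-K_h)/S$ gives $\Delta\ge(K-K_h)^3/(3S^2)$. By Eq.~\eqref{obstacle}, $2\Delta\ge\|\nabla(\rho_h-\rho_0)\|^2+\beta\|\rho_h-\rho_0\|^2$. Under the same conditions as Eq.~\eqref{bounds} we therefore have
\begin{gather}
K-\sqrt3\,Sh\le K_h\le K,\label{Kbound}\\
\|\nabla(\rho_h-\rho_0)\|^2+\beta\|\rho_h-\rho_0\|^2\le2\sqrt3\,Sh^3 .\label{rhobound}
\end{gather}

\section{SURFACE LAYER}\label{sec:layer}
We return to a general stable TF state and look for a density that makes the square in Eq.~\eqref{identity} vanish. Define $w(t)$ and $U(t)$ for real $t$ through a parameter $\theta>0$:
\begin{equation}\label{profile}
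t=\coth\theta-\theta,\qquad w=\coth\theta,\qquad U=\frac{1}{\sinh^2\theta}.
\end{equation}
Then $U=w^2-1$, $w'=U/w^2$, and $U'=2U/w$. The limiting forms are
\begin{equation}\label{asym}
\begin{split}
&\theta=t^{-1}+O(t^{-3}),\quad U=t^2+1+O(t^{-2})\quad(t\to\infty),\\
&U\sim4e^{2t-2}\quad(t\to-\infty).
\end{split}
\end{equation}
At $t=0$ we have $\theta=w=\theta_0\approx1.1997$, the root of $\theta\tanh\theta=1$. A similar reduction to a quadrature is used for self-bound nuclei in the effective-surface approximation \cite{blocki15}.

Next we continue $\psi_0$ to a function $T$ on all space. We require that $T$ have bounded first and second derivatives, that it be smooth up to $\partial\Omega$ from each side, and that
\begin{equation}\label{Tcond}
T\le-cd,\qquad q\equiv\tfrac12p^2-2|\nabla T|^2\ge cd\quad\text{on }\Omega^c .
\end{equation}
Such a function is constructed in Appendix~\ref{app:error}, and any choice will do. Our approximate density is
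\begin{equation}\label{sigma}
\sigma=h^2U(T/h).
\end{equation}
With $\nu_\sigma=\sqrt{\sigma+h^2}=hw(T/h)$, it satisfies
\begin{equation}\label{X}
\bX\equiv\nabla\ln\sigma=2\nabla T/\nu_\sigma .
\end{equation}
The square in Eq.~\eqref{identity} therefore vanishes for $\rho=\sigma$ and $\bY=2\nabla T$. From Eq.~\eqref{asym},
\begin{equation}\label{mass}
\int\sigma=1+h^2|\Omega|+O(h^3).
\end{equation}

Inserting $\sigma$ in the GP equation and using Eq.~\eqref{X}, we find the residual
\begin{equation}\label{W}
\begin{split}
W&\equiv V-\mu_0+\beta\sigma-\nabla^2\sigma-h^2\big(\nabla\cdot\bX+\tfrac12|\bX|^2\big)\\
&=V-\mu_0+\beta\sigma-2|\nabla T|^2-2\nu_\sigma\nabla^2T .
\end{split}
\end{equation}
For $\beta=0$, constant $V>\mu_0$, and a linear $T$ with slope $p/2$, the residual is zero. Thus $U$ is the exact profile of a flat surface. In the trap, Eq.~\eqref{tfpsi} gives
\begin{equation}\label{Win}
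W=\kappa(\nu_\sigma-\psi_0)+\beta(\sigma-\rho_0)\quad\text{in }\Omega .
\end{equation}
Hence $W/h^2\to\kappa/\psi_0+\beta$, uniformly on compact subsets of $\Omega$.

\section{ENERGIES AND DENSITIES}\label{sec:energy}
\subsection{Energy of the layer}
We evaluate Eq.~\eqref{identity} for $\rho=\sigma$ and $\bY=2\nabla T$. The second line is $\frac12\beta|\Omega|h^4+O(h^5)$.

The third line is $h^3\int_\Omega\kappa B(\psi_0/h)$, where $B=\theta^2(w-\theta/3)=t^{-1}+O(t^{-3})$. Differentiation shows that $B=\ud\Phi/\ud t$, with
\[
\Phi=\tfrac12w^2\theta^2-\tfrac13w\theta^3+\tfrac1{12}\theta^4+w\theta-\tfrac12\theta^2+\tfrac12\ln U .
\]
For large $t$, $\Phi=\ln t+\frac32+o(1)$, while
\[
\Phi(0)=\tfrac14\theta_0^4+\tfrac12\theta_0^2+\tfrac12\ln(\theta_0^2-1).
\]
The integral of $\kappa/g$ over the level surface $\psi_0=s$ is $G+O(s)$ for small $s$. By the coarea formula, the limit
\begin{equation}\label{L}
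L=\lim_{s\to0}\Big(\int_{\psi_0>s}\frac{\kappa}{\psi_0}+G\ln s\Big)
\end{equation}
exists, and the third line equals
\begin{equation}\label{inner}
h^4\Big\{G\ln(1/h)+L+\big[\tfrac32-\Phi(0)\big]G\Big\}+o(h^4).
\end{equation}

The last line is $\int_{\Omega^c}(q\sigma-2F\nabla^2T)$, and its integrand decays exponentially in $d/h$. Let $\tau$ be the boundary value of $\partial_n^2T$ from outside. Then
\begin{align*}
T&=-\tfrac12pd+O(d^2),\\
q&=pd\,(\partial_np+2\tau)+O(d^2),\\
\nabla^2T&=\tau-\tfrac12Hp+O(d),
\end{align*}
with coefficients taken on the boundary. Since $\frac23(w^3-1)'=2U$, an integration by parts gives
\[
J\equiv\tfrac23\int_{-\infty}^0(w^3-1)\,\ud t=2\int_{-\infty}^0|t|\,U\,\ud t .
\]
The terms in $\tau$ then cancel, and the last line becomes
\begin{equation}\label{outer}
2Jh^4\oint\Big(H+\frac{\partial_np}{p}\Big)+O(h^5)=\tfrac32JGh^4+O(h^5).
\end{equation}
Using $w$ as the variable and $2\theta_0=\ln[(\theta_0+1)/(\theta_0-1)]$, we find
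\[
\tfrac32J=\int_1^{\theta_0}\Big(w^3+\frac{w^2}{w+1}\Big)\ud w=\Phi(0)+\tfrac14-\ln2 .
\]
The constant $\theta_0$ drops out of the sum of Eqs.~\eqref{inner} and \eqref{outer}, leaving
\begin{equation}\label{Gsigma}
\begin{split}
\cG_h[\sigma]={}&e_0-\mu_0+Kh^2-\tfrac23Sh^3+Gh^4\ln(1/h)\\
&+h^4\big[L+(\tfrac74-\ln2)G+\tfrac\beta2|\Omega|\big]+o(h^4).
\end{split}
\end{equation}

\subsection{Relaxation of the bulk}
It remains to compare the true ground state with $\sigma$. We use the ground-state representation of the kinetic energy, which expresses its well-known convexity in the density \cite{bbl81}:
\[
2|\nabla\psi|^2=\tfrac12|2\nabla\psi-\psi\bX|^2+\bX\cdot\nabla\rho-\tfrac12|\bX|^2\rho .
\]
For any $\rho=\sigma+\eta\ge0$ of finite energy, integration by parts gives
\begin{gather}
\cG_h[\rho]-\cG_h[\sigma]=\int W\eta+\tfrac12D+\tfrac\beta2\|\eta\|^2,\label{second}\\
D=\|\nabla\eta\|^2+h^2\|2\nabla\psi-\psi\bX\|^2 .\label{D}
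\end{gather}
In view of Eqs.~\eqref{mass} and \eqref{Win}, we let $\rho_1$ be the minimizer of
\begin{equation}\label{Q}
Q[u]=\int_\Omega\Big[\tfrac12|\nabla u|^2+\tfrac\beta2u^2+\frac{\kappa}{\psi_0}(u-1)\Big]
\end{equation}
among functions with $u-1\in H_0^1(\Omega)$ and $\int_\Omega u=0$. The last term is continuous on this set by Hardy's inequality. The minimizer exists and is unique by Eq.~\eqref{stable}. It solves the linear problem
\begin{equation}\label{rho1}
-\nabla^2\rho_1+\beta\rho_1+\frac{\kappa}{\psi_0}=\mu_1,\qquad\rho_1=1\ \text{on }\partial\Omega,
\end{equation}
where the constant $\mu_1$ is fixed by $\int_\Omega\rho_1=0$. Appendix~\ref{app:error} proves that
\begin{equation}\label{relax}
\cG_h[\rho_h]-\cG_h[\sigma]=h^4\big(Q[\rho_1]-\tfrac\beta2|\Omega|\big)+o(h^4).
\end{equation}

\subsection{The ground state}
Adding Eqs.~\eqref{Gsigma} and \eqref{relax} gives our main result. \emph{For every stable TF state, and in particular in cases (i) and (ii), as $h\to0$,}
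\begin{equation}\label{main}
\begin{split}
e_h={}&e_0+Kh^2-\tfrac23Sh^3+Gh^4\ln(1/h)\\
&+h^4\big[L+(\tfrac74-\ln2)G+Q[\rho_1]\big]+o(h^4).
\end{split}
\end{equation}
The coefficient $\frac23$ in the lower bound \eqref{bounds} is thus optimal. Appendix~\ref{app:error} also gives the density,
\begin{equation}\label{density}
\rho_h=h^2U(T/h)+h^2(\rho_1-1)\chi_\Omega+o(h^2)
\end{equation}
in the norm of $H^1(\mathbb R^3)$, where $\chi_\Omega$ is the indicator function of $\Omega$. It further shows that, for each fixed real $s$,
\begin{equation}\label{trace}
\oint\big|h^{-2}\rho_h(\by+hs\bn)-U(-ps/2)\big|=O(h^{1/2}).
\end{equation}

In the original units, the density at a distance $z$ outside the TF surface is therefore, to leading order,
\begin{equation}
|\Psi|^2\simeq\rho_*U(-pz),\qquad\rho_*=\frac{1}{16\pi|ag_2|},
\end{equation}
with $p$ the unscaled value of $\sqrt{2(V-\mu)}$ on the surface. On the surface itself the density is $(\theta_0^2-1)\rho_*\approx0.439\rho_*$. This value does not depend on $N$, on the trap, or on the position along the surface.

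Three consequences follow. First, the layer fixes the rate of convergence to the TF density. We have $\sigma-\rho_0=h^2v(T/h)$ with $v=U-\max(t,0)^2$, and
\begin{align*}
\int v'^2\,\ud t&=4\int_0^{\theta_0}(\theta\coth\theta-1)^2\ud\theta+4\int_{\theta_0}^\infty\frac{\ud\theta}{\sinh^4\theta}\\
&=\tfrac43(2-\theta_0^3).
\end{align*}
The coarea formula and Eqs.~\eqref{slope} and \eqref{density} then give
\begin{equation}\label{rate}
\|\nabla(\rho_h-\rho_0)\|^2=\tfrac23(2-\theta_0^3)\,Sh^3+o(h^3).
\end{equation}
The prefactor is about $0.182$, so the power of $h$ in Eq.~\eqref{rhobound} is sharp.

Second, $e_{h'}\le e_h+(h'^2-h^2)K_h$ for all $h'$. Taking $h'=h(1\pm h^{1/2})$ and using Eq.~\eqref{main}, we obtain the kinetic energy
\begin{equation}
h^2K_h=Kh^2-Sh^3+O(h^{7/2}).
\end{equation}

Third, Eqs.~\eqref{muh}, \eqref{obstacle}, and \eqref{rate} give
\[
\mu_h-\mu_0=Kh^2+\int_\Omega(\mu_0-V)(\rho_h-\rho_0)+O(h^3).
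\]
By Eq.~\eqref{density}, $(\rho_h-\rho_0)/h^2\to\rho_1$ in $L^2(\Omega)$. Multiplying Eq.~\eqref{rho1} by $\rho_0$ and integrating shows that $\mu_1=K+\int_\Omega(\mu_0-V)\rho_1$. Hence
\begin{equation}
\mu_h=\mu_0+\mu_1h^2+o(h^2).
\end{equation}

\section{APPLICATION TO TRAPPED SYSTEMS}\label{sec:ex}
\subsection{Isotropic trap}
Let $R$ and $\mu$ be the unscaled TF radius and chemical potential for $\omega_i=1$. On both branches the surface term in Eq.~\eqref{main} lowers $E/N$ by
\begin{equation}\label{window}
\frac{R^2\sqrt{R^2-2\mu}}{12N|ag_2|}.
\end{equation}
For $a>0$ this is also the width of the interval \eqref{bounds}. We insert the values of $R$ and $\mu$ tabulated in Ref.~\cite{tzj09} for $Na=10^4$. For $g_2=-1$, $-10$, and $-50$ the widths are $5.2\times10^{-3}$, $1.2\times10^{-3}$, and $4.4\times10^{-4}$. The corresponding TF energies per particle are $43.3$, $50.7$, and $66.8$. The TF solution alone thus determines the full GP energy to about one part in $10^4$ or better in these cases.

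\subsection{Zero crossing in an anisotropic trap}
When $a\to0$ with $\gamma$ fixed, we have $\beta=0$. Equation~\eqref{tfpsi} is then solved by
\begin{equation}\label{ellipsoid}
\psi_0=\psi_c-\sum_i\alpha_ix_i^2,\qquad 4\alpha_i=\sqrt{A^2+\omega_i^2}-A,
\end{equation}
with $\mu_0=4A\psi_c$. Here $A=\sum_i\alpha_i$ is the positive root of $\sum_i\sqrt{A^2+\omega_i^2}=7A$, and normalization requires $\frac{8}{35}\psi_c^2|\Omega|=1$. Outside the ellipsoid $V>\mu_0$, so Eq.~\eqref{obstacle} holds and, by convexity of $\cE_0$, this is the minimizer. The isotropic case appears in Ref.~\cite{ruan16}. Elliptical profiles of this form are known for thin films \cite{betelu03}, and ellipsoidal solutions for obstacle problems with quadratic forcing \cite{kitano26}.

Since $\kappa=4A$ is constant, Eqs.~\eqref{K}--\eqref{G} and \eqref{e0} give
\[
e_0=\tfrac79\mu_0,\quad K=\frac{7A}{\psi_c},\quad S=\frac{35A}{2\psi_c^2},\quad G=\frac{105A}{4\psi_c^3}.
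\]
Let $\xi=h/\psi_c$, so that $\xi^2$ is $\rho_*$ divided by the central TF density. Equation~\eqref{main} becomes
\begin{equation}\label{zero}
\frac{e_h}{\mu_0}=\frac79+\frac74\xi^2-\frac{35}{12}\xi^3+\frac{105}{16}\xi^4\Big(\ln\frac2\xi+k\Big)+o(\xi^4).
\end{equation}
Only the constant $k$ can depend on the anisotropy. The first three terms are a lower bound for every $\xi$, and the first two an upper bound.

In an isotropic trap $k$ can be found exactly. With $R_0$ the scaled radius and $y=|\bx|/R_0$, we have $G=24\pi R_0$ and $L=G[\ln(4\psi_c)-2]$. Equation~\eqref{rho1} gives $\mu_1=15/R_0^2$ and
\[
y^2\frac{\ud\rho_1}{\ud y}=12(\operatorname{artanh}y-y)-5y^3 .
\]
As a check, $\mu_1=\frac57K$, as required by the $N^{5/7}$ scaling of the total kinetic energy. From $\int_0^1(\operatorname{artanh}y-y)^2y^{-2}\ud y=1-\pi^2/12$ we get $\int_\Omega|\nabla\rho_1|^2=4\pi R_0(129-12\pi^2)$. Therefore
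\[
Q[\rho_1]=-\tfrac12\int_\Omega|\nabla\rho_1|^2-\mu_1|\Omega|=G\big(\pi^2-\tfrac{139}{12}\big),
\]
and $k=\pi^2-71/6$.

\section{CONCLUSIONS}\label{sec:conc}
We have solved the surface problem left open in Ref.~\cite{tzj09}, on both of its branches. With a repulsive higher-order interaction the edge of the condensate follows the elementary profile \eqref{profile} instead of a Painlev\'e transcendent. The energy is known through order $h^4$, and the density converges to its TF limit in $H^1$ at the exact rate $h^{3/2}$. For $a\ge0$ these results hold in every harmonic trap and come with bounds for all particle numbers.

There are three limitations. In an anisotropic trap with $\beta\le-\beta_0$ we have not proved stability of the TF state, and Eq.~\eqref{main} is conditional on it. The expansion is not uniform as $\beta\to\infty$, where the Painlev\'e layer should return, although Eq.~\eqref{bounds} remains true. Finally, our statements concern the functional \eqref{Ephys}. The estimates of Ref.~\cite{tzj09} indicate that a large repulsive higher-order term is difficult to reach in alkali gases.

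\appendix

\section{STABILITY AND REGULARITY OF THE TF STATE}\label{app:tf}
\emph{Compactness and bounded support.} By Nash's inequality, $\|\rho\|^2\le C\|\nabla\rho\|^{6/5}$ for normalized $\rho$. A bound on $\cE_0$ therefore bounds $\|\rho\|_{H^1}$ and $\int V\rho$. Minimizing sequences are thus compact in $L^1\cap L^2$, and their limits are minimizers.

Any minimizer obeys $\nabla^2\rho_0=f\chi_\Omega\ge-|\mu_0|-|\beta|\rho_0$. The local bound for subsolutions (Theorem 8.17 of Ref.~\cite{gt}) gives $\rho_0\le M_0$ for some constant $M_0$. Suppose $\bz\in\Omega$ is so far out that $f>6M_0$ in the unit ball around it. In the part of this ball inside $\Omega$, the function $\rho_0-M_0|\bx-\bz|^2$ is subharmonic, positive at $\bz$, and non-positive on the boundary. This is impossible, so $\Omega$ is bounded.

\emph{Case (i).} For $\beta\ge0$, $\cE_0$ is strictly convex and Eq.~\eqref{stable} is immediate. The bounds above are uniform for $|\beta|\le1$, so all these minimizers are supported in one ball. Let $\lambda_1$ be its lowest Dirichlet eigenvalue and put $\beta_0=\min(1,\lambda_1)$. For $-\beta_0<\beta<0$, $\cE_0$ is strictly convex on functions supported in the ball, which gives stability.

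\emph{Case (ii).} Take $\omega_i=1$. Symmetric decreasing rearrangement does not raise $\|\nabla\rho\|$, and it strictly lowers $\int V\rho$ unless it leaves $\rho$ unchanged \cite{liebloss}. Every minimizer is therefore radial and non-increasing, and $\Omega$ is a ball of some radius $R_0$.

On the half ball $x_1>0$, the function $u=-\partial_1\rho_0\ge0$ vanishes on the boundary and solves $(-\nabla^2+\beta)u=x_1$. The lowest Dirichlet eigenvalue of the half ball is $z_1^2/R_0^2$, where $z_1$ is the first positive zero of the spherical Bessel function $j_1$. Testing the equation with the positive eigenfunction gives
\begin{equation}\label{gap}
z_1^2/R_0^2+\beta>0 .
\end{equation}
Hence $R_0$ determines $u$, and so $\rho_0$. With integrals over the half ball, normalization reads
\[
\tfrac12=\int x_1u=\max_{v\in H^1_0}\int\big(2x_1v-|\nabla v|^2-\beta v^2\big).
\]
In the range \eqref{gap} the maximum increases strictly with $R_0$, because the maximizer cannot vanish on an open set. Thus $R_0$ and $\rho_0$ are unique.

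By Eq.~\eqref{gap}, it remains to show that $\|\eta\|\le(R_0/z_1)\|\nabla\eta\|$ for $\eta\in H^1_0(\Omega)$ with zero mean. This holds for all components with non-zero angular momentum. For radial $\eta$, write $\eta=\nabla\cdot\mathbf v$ with $\mathbf v=\bx\,|\bx|^{-3}\int_0^{|\bx|}s^2\eta\,\ud s$. This field is curl free and vanishes on $\partial\Omega$, so $\|\nabla\mathbf v\|=\|\eta\|$. Its components have angular momentum one, so $\|\mathbf v\|\le(R_0/z_1)\|\eta\|$. The claim follows from $\|\eta\|^2=-\int\mathbf v\cdot\nabla\eta$.

\emph{Regularity.} Let the minimizer be unique. Steiner symmetrization in $x_i$ does not raise $\cE_0$, so $\rho_0$ is even in $x_i$ and non-increasing in $|x_i|$. Every $\by\notin\Omega$ is then the vertex of an octant on which $\rho_0=0$. Equation~\eqref{obstacle} on this octant gives $V(\by)\ge\mu_0$.

Suppose that $V(\by)=\mu_0$. Then $\by\ne0$ lies on the boundary of the ellipsoid $V<\mu_0$, inside which $\rho_0>0$ and $\nabla^2\rho_0-|\beta|\rho_0<0$. Hopf's lemma gives $\nabla\rho_0(\by)\ne0$, which is impossible at a minimum of a $C^1$ function. Hence $V>\mu_0$ on $\Omega^c$.

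We now use two classical theorems (see also Chap.~2 of Ref.~\cite{friedman}). Consider a free-boundary point at which $f$ is positive and H\"older continuous and the set $\{\rho_0=0\}$ has positive Lebesgue density. Near such a point the boundary is $C^1$ and $\rho_0$ is $C^2$ up to it \cite{caffarelli77}. If in addition $f$ is a smooth function of $\bx$ and $\rho_0$, then the boundary is smooth, and so is $\rho_0$ up to the boundary \cite{kn77}. Because of the octants, these hypotheses hold at every point of $\partial\Omega$.

\section{CONVEXITY AND THE SIGN OF $\kappa$}\label{app:convex}
Let $\beta\ge0$. We first show that $u=\rho_0^{1/3}$ is concave on $\Omega$, by the two-point method of Korevaar and Kennington \cite{korevaar83,kennington85}. Only its use below is claimed as new. A general power-concavity result for obstacle problems with concave forcing is announced in Ref.~\cite{kitano26}.

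For $\bx,\by\in\overline\Omega$ put $m=[u(\bx)+u(\by)]/2$ and $\bz=(\bx+\by)/2$. Suppose that $m^3-\rho_0(\bz)$ has a positive maximum, so that $m>0$ and $\bx\ne\by$ there. Neither point lies on $\partial\Omega$, because $u$ grows like $d^{2/3}$ while $\rho_0$ is Lipschitz. Stationarity gives $\nabla u(\bx)=\nabla u(\by)$. Define
\[
\phi(\mathbf s)=\Big[\tfrac12u\Big(\bx+\frac{u(\bx)}{m}\mathbf s\Big)+\tfrac12u\Big(\by+\frac{u(\by)}{m}\mathbf s\Big)\Big]^3 .
\]
The midpoint of the two arguments is $\bz+\mathbf s$, so $\phi(\mathbf s)-\rho_0(\bz+\mathbf s)$ has a local maximum at $\mathbf s=0$. Using $f=6u|\nabla u|^2+3u^2\nabla^2u$ in $\Omega$ and the strict convexity of $V$, we find
\[
\nabla^2\phi(0)=\tfrac12[f(\bx)+f(\by)]>V(\bz)-\mu_0+\beta m^3\ge f(\bz).
\]
By Eq.~\eqref{obstacle}, $\phi(\mathbf s)-\rho_0(\bz+\mathbf s)$ is strictly subharmonic near $\mathbf s=0$, a contradiction. Thus $\Omega$ is convex, $u$ is concave, and $H\ge0$ on all regular level surfaces.

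Next, $f=\nabla^2\rho_0$ in $\Omega$ and $\nabla^2V$ is constant, so $\nabla^2\partial_if=\beta\,\partial_if$. On the boundary of $\Omega\cap\{x_i>0\}$ we have $\partial_i\rho_0=0$ and hence $\partial_if=\omega_i^2x_i\ge0$. The maximum principle gives $\partial_if\ge0$ for $x_i>0$. Both $\partial_if$ and $n_i$ therefore have the sign of $x_i$, and $\partial_nf\ge0$.

Consider now a point where $\kappa$ takes its minimum over $\overline\Omega$. If $g=0$ there, it is a maximum of the concave function $u$, and so $\kappa\ge0$. If $g\ne0$, then $\psi_0\partial_n\kappa=0$, whether the point is interior or on the boundary. Equation~\eqref{kappa} again gives $\kappa\ge0$.

\section{ERROR ESTIMATES}\label{app:error}
\emph{Construction of $T$.} Extend $\psi_0$ smoothly across $\partial\Omega$ to a function $\tilde\psi$. By Eq.~\eqref{slope}, just outside the cloud $-\tilde\psi$ is comparable to $d$, and $2|\nabla\tilde\psi|^2\le\frac12p^2+C_1|\tilde\psi|$. For large $\lambda$, put $T=\tilde\psi+\lambda\tilde\psi^2$ in the shell $-1/(2\lambda)\le\tilde\psi\le0$. There
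\[
q\ge(\lambda p^2-C_1)|\tilde\psi|\ge cd .
\]
Beyond the shell put $T=-1/(4\lambda)-\epsilon\zeta$, where $\zeta\ge0$ is smooth, vanishes near the shell, and equals $|\bx|$ far away. Since $p^2\ge c(1+d)$ on $\Omega^c$, Eq.~\eqref{Tcond} holds for small $\epsilon>0$.

\emph{Upper bound.} Take $\phi\in C_c^\infty(\Omega)$ with $\int\phi=-|\Omega|$. By Eq.~\eqref{mass}, $\rho=\sigma+\eta$ is normalized for a suitable $\eta=h^2[1+O(h)]\phi$, and it is non-negative for small $h$. We have
\begin{equation}\label{etaX}
\psi(2\nabla\psi-\psi\bX)=\nabla\eta-\eta\bX,
\end{equation}
so the second term in $D$ is $O(h^6)$. By Eqs.~\eqref{Win} and \eqref{second}, $h^{-4}(\cG_h[\rho]-\cG_h[\sigma])$ tends to $Q[1+\phi]-\frac\beta2|\Omega|$. Such functions $1+\phi$ are dense among the competitors for $Q$. This proves Eq.~\eqref{relax} as an upper bound.

\emph{The linear term.} From here on $\rho=\rho_h$ and $\eta=\rho_h-\sigma$. Equations~\eqref{asym}, \eqref{Tcond}, \eqref{W}, and \eqref{Win} give $|W|\le Ch^2/(h+d)$ in $\Omega$. On $\Omega^c$ they give
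\[
W=q+O(h),\quad cd\le q\le C(d+d^2),\quad\sigma\le Ch^2e^{-cd/h}.
\]
Fix $M$ so large that $W\ge cd$ outside the cloud wherever $d\ge Mh$. Let $\Sigma$ be the outer shell $d<Mh$, and put $I=\int_\Sigma|\eta|$. Constants that may depend on $M$ are written $C_M$. Since $\eta\ge|\eta|-2\sigma$,
\begin{equation}\label{out}
\int_{\Omega^c}W\eta\ge c\int_{\Omega^c}d\,|\eta|-C_MhI-Ce^{-cM}h^4 .
\end{equation}

To bound $I$, apply the Cauchy-Schwarz inequality to Eq.~\eqref{etaX}:
\[
h^2|\bX|^2\eta^2\le(h^2+\rho)\big(|\nabla\eta|^2+h^2|2\nabla\psi-\psi\bX|^2\big).
\]
For small $h$ we have $h|\bX|\ge c$ and $\rho\le Ch^2+|\eta|$ in $\Sigma$. Hence $\int_\Sigma\eta^2/(h^2+|\eta|)\le CD$. A second use of the Cauchy-Schwarz inequality gives $I^2\le C_MD(h^3+I)$, and so
\begin{equation}\label{I}
I\le C_M\big(D+h^{3/2}D^{1/2}\big).
\end{equation}

Let $d_0$ be a fixed width within which normal coordinates are regular. On each normal, compare $\eta$ with its mean over $\Sigma$ by integrating $\partial_n\eta$. For $|s|\le d_0$ this gives
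\begin{equation}\label{slice}
\oint|\eta(\by+s\bn)|\le C_M\big[I/h+(|s|+h)^{1/2}D^{1/2}\big].
\end{equation}
Multiplying by $h^2/(h+|s|)$ and integrating, we find for $\delta\le d_0$
\begin{equation}\label{in}
\int_{\Omega,\,d<\delta}|W\eta|\le C_M\big[hI\ln(1/h)+h^2(\delta+h)^{1/2}D^{1/2}\big].
\end{equation}
The part of $\Omega$ with $d\ge d_0$ contributes at most $Ch^2\|\eta\|_{L^6}\le Ch^2D^{1/2}$, by Sobolev's inequality.

We insert Eqs.~\eqref{out}, \eqref{I}, and \eqref{in} in Eq.~\eqref{second}, whose left side is at most $Ch^4$ by the upper bound. For each $\epsilon\in(0,1)$ and all sufficiently small $h$, the result is
\begin{equation}\label{apriori}
(1-\epsilon)D+\beta\|\eta\|^2+c\int_{\Omega^c}d\,|\eta|\le C_\epsilon h^4 .
\end{equation}

\emph{Size of $\eta$.} We use the following consequence of Rellich's theorem and Sobolev's inequality. If functions $\phi_j$ are bounded in $H^1(\mathbb R^3)$ and $\int_{\Omega^c}d\,|\phi_j|\to0$, then a subsequence converges weakly in $H^1$, and strongly in $L^1\cap L^2$, to an element of $H_0^1(\Omega)$.

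Since $\cE_0[\rho_h]\le e_0+Kh^2$, compactness and uniqueness give $\rho_h\to\rho_0$ in $L^2$. Thus $\|\eta\|\to0$. Suppose that $\|\eta\|/h^2\to\infty$ along a sequence. By Eq.~\eqref{apriori}, the fact above applies to $\eta/\|\eta\|$. The limit $\hat\eta\in H^1_0(\Omega)$ has unit norm, and it has zero mean by Eq.~\eqref{mass}. Letting $\epsilon\to0$ in Eq.~\eqref{apriori} gives $\|\nabla\hat\eta\|^2+\beta\le0$, which contradicts Eq.~\eqref{stable}.

Therefore $\|\eta\|=O(h^2)$. Equations~\eqref{apriori} and \eqref{I} now give
\[
D=O(h^4),\quad\int_{\Omega^c}d\,|\eta|=O(h^4),\quad I=O(h^{7/2}).
\]
Equation~\eqref{trace} follows from Eq.~\eqref{slice} and $T(\by+hs\bn)=-phs/2+O(h^2)$.

\emph{Lower bound.} Any sequence $h\to0$ has a subsequence along which $\eta/h^2$ converges, in the sense above, to some $\eta_1\in H_0^1(\Omega)$ with $\int\eta_1=-|\Omega|$. In the part of $\Omega$ with $d>\delta$, $W/h^2$ converges uniformly to $\kappa/\psi_0+\beta$. The remainder of $h^{-4}\int W\eta$ is at least $-C_M\delta^{1/2}-Ce^{-cM}-o(1)$, by Eqs.~\eqref{out} and \eqref{in}. We let $h\to0$, then $\delta\to0$, and then $M\to\infty$. Weak lower semicontinuity in Eq.~\eqref{second} gives
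\[
\liminf\frac{\cG_h[\rho_h]-\cG_h[\sigma]}{h^4}\ge Q[1+\eta_1]-\tfrac\beta2|\Omega| .
\]
Together with the upper bound, this proves Eq.~\eqref{relax} and shows that $\eta_1=\rho_1-1$ for every subsequence. Equality also forces $\|\nabla\eta\|/h^2\to\|\nabla\eta_1\|$. The convergence is therefore strong in $H^1$, which is Eq.~\eqref{density}.

\end{document}
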